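\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Phase diagrams of decaying perturbations]{Metal--insulator transitions for decaying perturbations of periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible spectral phase diagrams of $H_0+\lambda V$, where $H_0$ is a periodic Schr\"odinger operator on the half line and $V$ tends to zero. In the energy--coupling plane, the absolutely continuous and pure point phases are disjoint $F_\sigma$ sets. We show that there is no other restriction: any two such sets are produced by one potential $V=O(x^{-1/2+o(1)})$, up to a null set of energies at every coupling. In particular, a decaying potential can undergo a transition from absolutely continuous to pure point spectrum as the coupling constant varies. We also find the exact decay threshold for the absolutely continuous phase. It can be prescribed at will under any monotone envelope that is not square integrable. The potentials are built from Wigner--von Neumann blocks whose resonances form a Besicovitch set.
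\end{abstract}
\maketitle

\section{Introduction}

We study how the spectral type of the equation
\begin{equation}\label{eq}
-u''+\bigl(V_0(x)+\lambda\cdot V(x)\bigr)u=Eu,\qquad x\ge0,
\end{equation}
depends on the energy $E$ and the coupling $\lambda$. The background $V_0$ is real, $1$-periodic and locally integrable. The perturbation $V:[0,\infty)\to\R^d$ is bounded and tends to zero, and $\lambda\in\R^d\setminus\{0\}$. The main case is $d=1$, but several couplings require little extra work.

Let $H_{\lambda,\theta}$ be the self-adjoint operator given by \eqref{eq} and the boundary condition $u'(0)\sin\theta=u(0)\cos\theta$, $\theta\in[0,\pi)$. If $u_z$ is the square integrable solution at an energy $z$ with $\im z>0$, its Weyl function is
\[
m_{\lambda,\theta}(z)=\frac{u_z'(0)\cos\theta+u_z(0)\sin\theta}{u_z(0)\cos\theta-u_z'(0)\sin\theta}.
\]
Its spectral measure $\mu_{\lambda,\theta}$ is the weak limit of $\pi^{-1}\im m_{\lambda,\theta}(E+i\epsilon)\,dE$ as $\epsilon\downarrow0$.

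Let $B$ be the union of the open bands of $V_0$, that is, the set where the discriminant lies in $(-2,2)$. The essential spectrum of $H_{\lambda,\theta}$ is $\overline B$, and the spectrum outside $B$ is countable. We divide the parameter space $D=B\times(\R^d\setminus\{0\})$ into three \emph{phases}:
\begin{align*}
A(V)&=\Bigl\{(E,\lambda)\in D:\ \liminf_{\epsilon\downarrow0}\frac{\im m_{\lambda,\theta}(E+i\epsilon)}{1+|m_{\lambda,\theta}(E+i\epsilon)|^2}>0\Bigr\},\\
P(V)&=\{(E,\lambda)\in D:\ \eqref{eq}\text{ has a nontrivial $L^2$ solution}\},\\
S(V)&=D\setminus(A(V)\cup P(V)).
\end{align*}
These sets do not depend on $\theta$. For $Z\subset D$ we write $Z_\lambda=\{E:(E,\lambda)\in Z\}$. The restrictions of $\mu_{\lambda,\theta}$ to $A(V)_\lambda$, $S(V)_\lambda$ and $P(V)_\lambda$ are its absolutely continuous, singular continuous and pure point parts on $B$. Moreover, $A(V)$ and $P(V)$ are disjoint $F_\sigma$ sets (Proposition \ref{phases}).

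Our main theorem says that nothing else can be said in general. We write $Z\doteq Z'$ if the sets $Z_\lambda$ and $Z'_\lambda$ differ by a Lebesgue null set for \emph{every} $\lambda$.

\begin{thm}\label{main}
Let $A,P\subset D$ be disjoint $F_\sigma$ sets. There is a continuous $V$ with
\[
|V(x)|\le x^{-1/2}\exp\bigl(C(\log\log x)^2\bigr)\quad\text{for large }x,
\]
such that $A(V)\doteq A$ and $P(V)\doteq P$.

Consequently, for every $\lambda\ne0$ and almost every $\theta$, the measure $\mu_{\lambda,\theta}$ is equivalent to Lebesgue measure on $A_\lambda$, pure point on $P_\lambda$, and singular continuous on the rest of $B$.
\end{thm}

The potential belongs to $L^p$ for all $p>2$. It cannot in general be taken in $L^2$, since $V\in L^2$ implies $A(V)\doteq D$ by the theorems of Deift--Killip \cite{DK} and Killip \cite{Ki}. For the absolutely continuous phase, this is the exact threshold.

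\begin{thm}\label{threshold}
Let $g:[0,\infty)\to(0,\infty)$ be nonincreasing with $\int_0^\infty g^2=\infty$, and let $A\subset D$ be an $F_\sigma$ set. There is a continuous $V$, tending to zero, such that $|V|\le g$, $A(V)\doteq A$ and $P(V)=\emptyset$.
\end{thm}

Here are three special cases.

\begin{cor}\label{examples}
For any $V_0$, each of the following occurs on $B$, for every nonzero coupling and almost every boundary condition.
\begin{enumerate}[(i)]
\item For some real $V=O(x^{-1/2+o(1)})$, the spectrum is purely absolutely continuous if $|\lambda|<1$, purely singular continuous if $|\lambda|=1$, and pure point if $|\lambda|>1$. For another such $V$, the first and last regimes are interchanged.
\item For some real $V=O((x\log x)^{-1/2})$, the spectrum is purely absolutely continuous for rational $\lambda$ and purely singular continuous for irrational $\lambda$.
\item For some real $V_1,V_2=O(x^{-1/2+o(1)})$, the perturbation $\lambda_1V_1+\lambda_2V_2$ gives purely absolutely continuous spectrum if $\lambda_1\lambda_2=0$, and pure point spectrum otherwise.
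\end{enumerate}
\end{cor}

The exceptional boundary conditions may depend on $\lambda$. They are unavoidable when there is an interval of pure point spectrum \cite{DMS,Go}. We do not claim that the factor $x^{o(1)}$ in Theorem \ref{main} is optimal.

Our starting point is the work of Lukic and Ong \cite{LO}, which extends \cite{L1,L2} to periodic backgrounds. They show that sums of Wigner--von Neumann terms preserve the absolutely continuous spectrum far beyond $L^2$, provided the coefficients are sufficiently summable. Other criteria beyond $L^2$ appear in \cite{Ki,MNV,KSh}; see also the survey \cite{DeK}. The hypotheses of all these results are unchanged when the perturbation is multiplied by a constant. The same holds for the criteria for absence of absolutely continuous spectrum in the sparse and random models of \cite{Pe,KU,KLS}. The random models do have a transition in $\lambda$ at the decay rate $x^{-1/2}$, but it separates two kinds of singular spectrum.

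At one fixed coupling, much freedom in the spectral type is known outside $L^2$; see \cite[Section 2.10]{Si2} for the unit circle. The issue here is that a single potential must serve for all couplings. We know of no earlier example of a decaying potential in one dimension whose absolutely continuous spectrum is present on one interval of couplings and absent on another, even for $V_0=0$.

The mechanism is geometric. An oscillation that resonates at the energy $E_0$, placed on a plateau of height $s$, reflects waves only in a thin strip around the line $E=E_0+\lambda\cdot s$. Such a strip crosses every level $\lambda$, and no amount of tuning removes it from the levels where it is unwanted. However, many strips can pile up on a set of small measure at those levels while staying spread out at others. This is the property of Besicovitch sets used by Fefferman \cite{Fe}. It also underlies the theorems of Talagrand \cite{Ta} and Falconer \cite{Fa} on sets with prescribed projections.

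Section \ref{prelim} collects general lemmas, Section \ref{blocks} treats a single strip, and Section \ref{besic} arranges the strips. Theorem \ref{main} is proved in Section \ref{proofmain}. The last section refines the construction to prove Theorem \ref{threshold}.

\section{Preliminary Lemmas}\label{prelim}

We write $U=(u,u')^{\mathsf T}$, and $\TT(y,x)$ for the transfer matrix taking $U(x)$ to $U(y)$. For $I=[x,y]$ we also write $\TT(I)$. Let $U_\theta$ be the real solution that satisfies the boundary condition and has $|U_\theta(0)|=1$. For fixed $\lambda$ we use four standard facts; a general reference is \cite{L3}.
\begin{enumerate}
\item[(F1)] Locally uniformly in $E$, real solutions satisfy $|U(y)|\le Ce^{C|y-x|}|U(x)|$, and $|U(x)|^2$ is comparable to $\int_x^{x+1}u^2$.
\item[(F2)] For compact $K$, $\sup_x\int_K|U_\theta(x,E)|^2\,d\mu_{\lambda,\theta}(E)<\infty$. This estimate of Last and Simon \cite{LS} follows from (F1) and the boundedness of the diagonal Green function at $z=i$.
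\item[(F3)] $\int_0^\pi\mu_{\lambda,\theta}\,d\theta$ is Lebesgue measure \cite{Si1}.
\item[(F4)] Almost every $E\in B$ with $\sup_x\|\TT(x,0)\|<\infty$ lies in $A(V)_\lambda$ \cite{GP,St1}.
\end{enumerate}

\begin{prop}\label{phases}
The sets $A(V)$ and $P(V)$ are disjoint and $F_\sigma$. For all $\lambda$ and $\theta$, the measure $\mu_{\lambda,\theta}$ is equivalent to Lebesgue measure on $A(V)_\lambda$, singular continuous on $S(V)_\lambda$, and pure point on $P(V)_\lambda$.
\end{prop}

\begin{proof}
The quotient defining $A(V)$ is positive and continuous in $(E,\epsilon,\lambda)$. So the condition that it be at least $1/n$ for all $\epsilon\in(0,1]$ is closed. By compactness and Fatou's lemma, so is the existence of a solution with $|U(0)|=1$ and $\int u^2\le n$. Taking unions over $n$ shows that both sets are $F_\sigma$.

The singular part of $\mu_{\lambda,\theta}$ is carried by the set where $\im m_{\lambda,\theta}(E+i\epsilon)\to\infty$, and this set misses $A(V)_\lambda$. Up to a null set, $A(V)_\lambda$ is the subset of $B$ where the density of $\mu_{\lambda,\theta}$ is positive. If $E\in P(V)_\lambda$, then $E$ is an eigenvalue for some $\theta'$, so $m_{\lambda,\theta'}(E+i\epsilon)\to\infty$. Hence $E\notin A(V)_\lambda$, and $m_{\lambda,\theta}(E+i0)$ is finite for $\theta\ne\theta'$. On $P(V)_\lambda$ the measure $\mu_{\lambda,\theta}$ is therefore carried by eigenvalues of $H_{\lambda,\theta}$. On $S(V)_\lambda$ it has no atoms and no absolutely continuous part.
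\end{proof}

\begin{lemma}\label{growth}
Fix $\lambda$. For almost every $E$, some nontrivial real solution satisfies $|U(x)|=O(x)$. For almost every $E\in A(V)_\lambda$, all solutions do. There is also a measure $\nu$ on $A(V)_\lambda$, equivalent there to Lebesgue measure, such that
\[
\int\|\TT(y,x)\|\,d\nu\le1\qquad\text{for all }x,y.
\]
\end{lemma}

\begin{proof}
By (F2), $\sum_n n^{-2}|U_\theta(n)|^2<\infty$ for $\mu_{\lambda,\theta}$-almost every $E$. Together with (F1) and (F3) this gives the first claim. Using $\theta=0$ and $\theta=\pi/2$ gives the second.

Restrict $\min(\mu_{\lambda,0},\mu_{\lambda,\pi/2})$ to $A(V)_\lambda$ and multiply it by a small positive constant on each unit interval. By (F2), the resulting measure can be made to satisfy $\int\|\TT(x,0)\|^2d\nu\le1$ for all $x$. Now use $\|\TT(y,x)\|\le\|\TT(y,0)\|\,\|\TT(x,0)\|$.
\end{proof}

Put $X_j=2^{2^j}$. We say that $(E,\lambda)$ \emph{meets a barrier at scale $j$} if there is an integer $x_j\in[X_j,2X_j]$ such that every real solution satisfies
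\[
|U(x_j)|\le X_j^{-j}\max_{[X_j,2X_j]}|U|.
\]
The next lemma is a version of the barrier arguments of \cite{SS,KMP,St2}.

\begin{lemma}\label{barrier}
Fix $\lambda$. The following hold for almost every $E\in B$, and (iii) holds for every $E\in B$.
\begin{enumerate}[(i)]
\item If $(E,\lambda)$ meets a barrier at infinitely many scales, then $(E,\lambda)\notin A(V)$.
\item If it meets a barrier at all large scales, then $(E,\lambda)\in P(V)$.
\item If $t_i\to\infty$ and $\|\TT(y,t_i)\|$ is bounded uniformly in $i$ and $y\in[t_i,\exp(t_i^2)]$, then $(E,\lambda)\notin P(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A solution with $|U(x)|=O(x)$ tends to zero along the points $x_j$. Two such solutions have zero Wronskian, so Lemma \ref{growth} applies.

(ii) For integers $0\le n<n'$, the Dirichlet operator on $[n,n']$ has $O(n')$ eigenvalues in a given bounded set. By Borel--Cantelli, almost every $E$ is at distance at least $(n')^{-4}$ from its spectrum for all large $n'$ and all $n<n'$. Multiply a solution by a smooth cutoff that equals $1$ on $[n+1,n'-1]$ and vanishes near $n$ and $n'$. Applying the resolvent and (F1) gives
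\[
\|u\|_{L^2(n,n')}\le C(n')^4\bigl(|U(n)|+|U(n')|\bigr).
\]
Take a nontrivial solution with $|U(x)|=O(x)$, and $n=x_j$, $n'=x_{j+1}\le2X_j^2$. The right side is then $O(X_j^{9-j})$, so $u\in L^2$.

(iii) By (F1), a nontrivial real solution has $\int u^2\ge ce^{-Ct_i}(\exp(t_i^2)-t_i-1)$ for all $i$.
\end{proof}

The $F_\sigma$ hypothesis enters only through the following lemma.

\begin{lemma}\label{sets}
Let $A,P\subset D$ be disjoint $F_\sigma$ sets. There are compact sets $\cK_i,\cJ_i\subset D$, with $\cK_i\cap\cJ_i=\emptyset$, such that
\begin{enumerate}[(i)]
\item each point of $A$ lies in $\cK_i$ for all large $i$;
\item each point of $P$ lies in $\cJ_i$ for all large $i$;
\item each other point of $D$ lies in infinitely many $\cK_i$ and infinitely many $\cJ_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A,P,D$ as increasing unions of compact sets $A_i,P_i,D_i$. We first find continuous functions $f_i$ such that $f_i(z)=0$ for all large $i$ if $z\in A$, and $f_i(z)=1$ infinitely often if $z\notin A$. If $A=\emptyset$, take $f_i=1$. Otherwise assume $A_1\ne\emptyset$, choose a continuous $\psi$ equal to $1$ on $[1,2]$ and supported in $[\frac12,4]$, and enumerate the functions $\psi(2^l\dist(z,A_n))$ for $l\in\Z$, $n\ge1$. Let $\tilde f_i$ be the corresponding functions for $P$. Then we can take
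\begin{align*}
\cK_{2i}&=A_i\cap\{f_i=0\},&\cJ_{2i}&=P_i\cup(D_i\cap\{f_i=1\}),\\
\cK_{2i-1}&=A_i\cup(D_i\cap\{\tilde f_i=1\}),&\cJ_{2i-1}&=P_i\cap\{\tilde f_i=0\}.\qedhere
\end{align*}
\end{proof}

As in \cite{KRS,LO}, we compare solutions with Floquet solutions of the unperturbed equation. For $E\in B$ choose one,
\[
\varphi(x,E)=p(x,E)e^{ik(E)x},\qquad 2\im(\overline\varphi\varphi')=1,
\]
with $p$ of period $1$ in $x$ and with real analytic dependence on $E$. On $B$ we have $k'\ne0$ and $2k\notin2\pi\Z$. Define
\[
F(x,E)=\begin{pmatrix}p&\overline p\\ p'+ikp&\overline{p'+ikp}\end{pmatrix},\qquad
M(y,x)=F(y,E)^{-1}\TT(y,x)F(x,E).
\]
Since $\det F=-i$, the matrix $M$ lies in $SU(1,1)$. We measure reflection by an interval $I=[x,y]$ with
\[
r(I)=\log\|M(y,x)\|,\qquad r^*(I)=\max\Bigl\{r(I),\ \max_{t\in I}\log\|M(t,x)\|-2\Bigr\}.
\]
Both quantities are nonnegative, are subadditive when adjacent intervals are joined, and vanish if $V=0$ on $I$. A bound on $r^*(I)$ bounds all transfer matrices inside $I$. Since $\|M^{-1}\|=\|M\|$, a partition of $I$ into intervals $I_l$ also gives
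\begin{equation}\label{reverse}
r(I)\ge r(I_{l_0})-\sum_{l\ne l_0}r(I_l).
\end{equation}

\begin{lemma}\label{riccati}
Suppose that $M'=\left(\begin{smallmatrix}\alpha&\beta\\ \overline\beta&\overline\alpha\end{smallmatrix}\right)M$, where $\alpha$ is purely imaginary and $M(x_0)$ is the identity. Let $\zeta$ be absolutely continuous with $|\zeta|\le\frac12$ and $\zeta(x_0)=0$, and put
\[
\mathcal R=\zeta'-\beta-2\alpha\zeta+\overline\beta\zeta^2 .
\]
Then $\log\|M(x)\|\le\operatorname{artanh}|\zeta(x)|+2\int_{x_0}^x|\mathcal R|$.
\end{lemma}

\begin{proof}
The group $SU(1,1)$ acts on the unit disk by isometries of the metric $|d\zeta|/(1-|\zeta|^2)$, and the distance from $0$ to $M\cdot0$ is $\log\|M\|$. The orbits of $M(x)$ are the solutions of $\mathcal R=0$. Hence the curve $M(x)^{-1}\cdot\zeta(x)$ has speed $|\mathcal R|/(1-|\zeta|^2)$. The distance from $M(x)\cdot0$ to $\zeta(x)$ is therefore at most $2\int|\mathcal R|$.
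\end{proof}

Finally, we recall the periodic antiderivative of \cite[Proposition 1]{LO}. If $f$ is continuous and $1$-periodic and $\xi\notin2\pi\Z$, then
\begin{equation}\label{Pi}
(\Pi_\xi f)(x)=\frac1{e^{-i\xi}-1}\int_0^1e^{-i\xi t}f(x+t)\,dt
\end{equation}
is a periodic solution of $h'-i\xi h=f$, bounded by $\|f\|_\infty/|1-e^{i\xi}|$.

\section{A Wigner--von Neumann block}\label{blocks}

An oscillation $\cos(2k(E_0)x)$ will in general resonate in every band. To isolate the energy $E_0$, we use instead
\[
Q(x)=\bigl(\varphi_0^2+\overline\varphi_0^{\,2}\bigr)',\qquad \varphi_0=\varphi(\cdot,E_0),\quad k_0=k(E_0).
\]
For $V_0=0$ we can take $Q=-2\sin(2k_0x)$. The reason for this choice is a classical identity for squared eigenfunctions (cf.\ \cite{PT}). If $\psi_0$ and $\psi$ solve the unperturbed equation at energies $E_0\ne E$, then
\begin{equation}\label{squares}
2(\psi_0^2)'\psi^2=\Bigl(\psi_0^2\psi^2+\frac{(\psi_0\psi'-\psi_0'\psi)^2}{E-E_0}\Bigr)'.
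\end{equation}
This follows from $(\psi_0\psi'-\psi_0'\psi)'=(E_0-E)\psi_0\psi$.

Let $\chi_0\in C_c^\infty(0,3)$ and $\chi\in C_c^\infty(1,2)$ take values in $[0,1]$, with $\chi_0=1$ on $[1,2]$ and $\chi=1$ on $[1+\tau,2-\tau]$. The number $\tau\in(0,\frac14]$ is chosen below.

\begin{defn}
Let $a>0$, $T\ge1$, $\ell=T/a$ and $s\in\R^d$, and let $\mathbf e_q$ be a coordinate vector. A \emph{block} with amplitude $a$, strength $T$ and direction $q$, \emph{along} the affine function $\lambda\mapsto E_0+\lambda\cdot s$, is the potential
\[
V(x)=\chi_0\Bigl(\frac{x-x_0}\ell\Bigr)s+a\,\chi\Bigl(\frac{x-x_0}\ell\Bigr)Q(x)\,\mathbf e_q
\]
on an interval $I=[x_0,x_0+3\ell]$. Its \emph{detuning} at $(E,\lambda)$ is $\delta=|E-E_0-\lambda\cdot s|$.
\end{defn}

\begin{prop}\label{block}
Let $K\subset B$ be compact and $\Lambda\ge1$. There are $\tau,c,C>0$ such that the following hold for every block with $E_0\in K$ and $a+|s|\le c$, at any position $x_0$, and for all $|\lambda|\le\Lambda$.
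\begin{enumerate}[(i)]
\item If $\rho\ge Ca$, then
\[
\int_{\{E\in K:\ \delta\ge\rho\}}r^*(I)\,dE\le Ca\bigl(T\sqrt{a/\rho}+|s|\bigr).
\]
\item If $\delta\le ca$ and $|\lambda_q|\ge1/\Lambda$, then $r(I)\ge cT-C$. Moreover, at an integer $x_*$ nearest to the midpoint of $I$, every real solution satisfies
\[
|U(x_*)|\le Ce^{-cT}\max_I|U|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\lambda\cdot V=v+bQ$, where $v=(\lambda\cdot s)\chi_0((x-x_0)/\ell)$ and $b=\lambda_qa\chi((x-x_0)/\ell)$. For small $c$, all energies below lie in a fixed compact neighborhood $K'\subset B$ of $K$. Substitute $U=F(x,E-v(x))Y$. Then $Y$ solves a system as in Lemma \ref{riccati}, with
\begin{equation}\label{system}
\alpha=ik-ibQ|p|^2+v'\alpha_1,\qquad \beta=-ibQ\,\overline p^{\,2}+v'\beta_1 .
\end{equation}
Here $(\alpha_1,\beta_1)$ is the first row of $F^{-1}\partial_EF$, which is periodic in $x$ and smooth in $E$. The functions $k,p,\alpha_1,\beta_1$ are evaluated at the energy $E-v(x)$.

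The matrix $F(x,E)^{-1}F(x,E-v(x))$ has norm at most $2$, and it is the identity at both ends of $I$. Lemma \ref{riccati} therefore gives
\begin{equation}\label{rstar}
r^*(I)\le2\int_I|\mathcal R|
\end{equation}
for any $\zeta$ with $|\zeta|\le\frac12$ that vanishes at both ends.

(i) We define $\zeta$ on each third of $I$, so that it vanishes at the ends of that third. On the outer thirds $b=0$, and we take $\zeta=v'\,\Pi_{2k}\beta_1$, evaluated at the energy $E-v(x)$. Then $\mathcal R=O(|v''|+|v'|^2)$. These thirds contribute $O(|s|/\ell)=O(a|s|)$ to \eqref{rstar}.

On the middle third $v$ is constant, so the energy is $E'=E-\lambda\cdot s$, with $|E'-E_0|=\delta$. As $1/\ell\le a$, we have $b=O(a)$, $b'=O(a^2)$ and $b''=O(a^3)$. Apply \eqref{squares} with $\psi=\overline\varphi(\cdot,E')$ and $\psi_0=\varphi_0,\overline\varphi_0$. This gives a primitive $e^{-2ikx}h$ of $-iQ\overline\varphi^{\,2}$, so that
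\[
h'-2ikh=-iQ\,\overline p^{\,2},
\]
where $h$ is a combination of $e^{\pm2ik_0x}$ with periodic coefficients of size $O(1/\delta)$. Put $\tilde h=2iQ|p|^2h$. The choice $\zeta=bh$ leaves
\begin{equation}\label{first}
\mathcal R=b'h+b^2\tilde h+\overline\beta\zeta^2=O(a^2/\delta).
\end{equation}

We improve this away from the zeros of
\[
\omega=\min_{|j|\le2}\bigl|1-e^{2i(k-jk_0)}\bigr|.
\]
The term $j=1$ shows that $\omega\le C\delta$. Both $h$ and $\tilde h$ are combinations of $e^{2ijk_0x}$, $|j|\le2$, with periodic coefficients. Applying $\Pi_{2k-2jk_0}$ to these coefficients gives $h_1,h_2=O(1/(\delta\omega))$ with
\[
h_1'-2ikh_1=h,\qquad h_2'-2ikh_2=\tilde h.
\]
If $\omega\ge a$, take $\zeta=bh-b'h_1-b^2h_2$. Then
\[
\mathcal R=-b''h_1-(b^2)'h_2-2ibQ|p|^2(b'h_1+b^2h_2)+\overline\beta\zeta^2=O\Bigl(\frac{a^3}{\delta\omega}\Bigr).
\]
If $\omega<a$, use \eqref{first}. In both cases $\zeta=O(a/\delta)$, so $|\zeta|\le\frac12$ for $\delta\ge Ca$. We conclude that
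\[
r^*(I)\le Ca|s|+\frac{CTa^2}{\delta\max(a,\omega)}.
\]
Since $|k'|$ is bounded below on $K'$, we have $\int_{K'}\max(a,\omega)^{-2}dE'\le C/a$. Also $\int_{\delta\ge\rho}\delta^{-2}dE'=2/\rho$. The Cauchy--Schwarz inequality proves (i).

(ii) Let $I_0$ be the part of $I$ where $(x-x_0)/\ell\in[1+\tau,2-\tau]$. It has length at least $\ell/2$, and $b$ is constant on it. For a real solution write $Y=(ze^{ik_0x},\overline ze^{-ik_0x})^{\mathsf T}$. By \eqref{system}, on $I_0$,
\[
z'=-ibQ\bigl(|\varphi_0|^2z+\overline\varphi_0^{\,2}\,\overline z\bigr)+O(\delta|z|).
\]
By \eqref{Pi} with $\xi=\pm2k_0$, the function $-iQ|\varphi_0|^2$ has a bounded primitive $G_1$. The normalization of $\varphi_0$ gives
\[
-iQ\,\overline\varphi_0^{\,2}=|\varphi_0|^2-\tfrac i2\bigl(|\varphi_0|^4+\overline\varphi_0^{\,4}\bigr)'.
\]
This equals $\kappa+G_2'$, where $\kappa=\int_0^1|\varphi_0|^2>0$ and $G_2$ is bounded. So $\tilde z=z-b(G_1z+G_2\overline z)$ has modulus comparable to $|U|$, and
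\[
\tilde z'=b\kappa\,\overline{\tilde z}+O\bigl((a^2+\delta)|\tilde z|\bigr).
\]
Put $\gamma=|b|\kappa$, which is comparable to $a$, and $\Psi=\operatorname{sgn}(b)\re\tilde z^2$. For small $c$,
\[
|\tilde z'|\le2\gamma|\tilde z|,\qquad \Psi'\ge\gamma|\tilde z|^2\ge\gamma|\Psi|.
\]
Suppose $\Psi(x)\ge0$. As long as we stay in $I_0$, these inequalities give $|\tilde z(x+t)|^2\ge e^{-4}|\tilde z(x)|^2$ for $0\le t\le1/\gamma$, and hence $\Psi(x+1/\gamma)\ge e^{-4}|\tilde z(x)|^2$. From there $\Psi$ grows at least at the rate $\gamma$. Thus
\begin{equation}\label{cone}
|\tilde z(x+t)|^2\ge e^{\gamma t-5}|\tilde z(x)|^2\qquad(t\ge0,\ x+t\in I_0).
\end{equation}
If $\Psi(x)\le0$, the same holds with $x-t$ in place of $x+t$. Taking $x$ to be the midpoint and $t=\ell/4$, and using (F1), proves the bound on $U(x_*)$.

Now apply \eqref{cone} to a solution with $\Psi>0$ at the left end of $I_0$. The propagator of \eqref{system} across $I_0$ then has norm at least $e^{c_1T-C}$. By Lemma \ref{riccati} with $\zeta=0$, the propagators across the two components of $I\setminus I_0$ have norm at most $e^{C_1\tau T+C}$. The constants $c_1$ and $C_1$ do not depend on $\tau$. Choosing $\tau\le c_1/(4C_1)$ gives $r(I)\ge\frac12c_1T-C$.
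\end{proof}

\section{A Besicovitch construction}\label{besic}

The following lemma adapts the binary digit construction of Besicovitch sets that Keich \cite{Ke} derived from work of Schoenberg.

\begin{lemma}\label{kakeya}
Let $J$ be a compact box in a bounded open box $J'=\prod_{q=1}^d(\lambda_q^-,\lambda_q^+)$, and let $\Lambda\ge1$. There is a constant $C_0$ with the following property. For $n\ge2$ and $\eta=2^{-nd}$, there are two families $\cY^{\mathrm{sep}}$ and $\cY^{\mathrm{cov}}$, each consisting of $1/\eta$ affine functions $y:\R^d\to\R$ with $|y(0)|+|\nabla y|\le C_0$, such that:
\begin{enumerate}[(i)]
\item for $\lambda\in J$, the values $y(\lambda)$, $y\in\cY^{\mathrm{sep}}$, are at least $\eta$ apart;
\item for $\lambda\in J$, each point of $[0,1]$ is within $C_0\eta$ of some $y(\lambda)$, $y\in\cY^{\mathrm{cov}}$;
\item for $\lambda\notin J'$, $|\lambda|\le\Lambda$ and $R\ge1$, the $R\eta$-neighborhood of the values of either family at $\lambda$ has measure at most $C_0(R+\log n)/n$.
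\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_{2q-1}$ be a positive multiple of $\lambda_q-\lambda_q^-$, and $f_{2q}$ a positive multiple of $\lambda_q^+-\lambda_q$. These functions are positive on $J$. Choose the multiples, independently of $n$, so that on $J$ we have $f_1\ge\dots\ge f_{2d}\ge1$ for the first family and $1\le f_1\le\dots\le f_{2d}$ for the second. Set
\[
L_{(q-1)n+i}=\Bigl(1-\frac in\Bigr)f_{2q-1}+\frac in f_{2q},\qquad 1\le i\le n,\quad1\le q\le d.
\]
The family consists of the functions $\sum_{l=1}^{nd}\sigma_l2^{-l}L_l$ with $\sigma_l\in\{0,1\}$.

Let $\lambda\in J$ and $t_l=2^{-l}L_l(\lambda)$. For the first family $L_l(\lambda)$ is nonincreasing in $l$, so
\[
t_l\ge t_{nd}+\sum_{l'>l}t_{l'}.
\]
Looking at the first differing digit proves (i), since $t_{nd}\ge\eta$. For the second family the inequality is reversed. Downward induction on $l$ then shows that the intervals $[y(\lambda),y(\lambda)+t_{nd}]$ cover $[0,t_{nd}+\sum t_l]\supset[0,1]$. This proves (ii).

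If $\lambda\notin J'$, then $f_{2q-1}(\lambda)f_{2q}(\lambda)\le0$ for some $q$. So there is a real $i_0\in[0,n]$ with $|L_{(q-1)n+i}(\lambda)|\le C|i-i_0|/n$ for $1\le i\le n$. Put
\[
n_0=\lceil\log_2n\rceil,\qquad j=\max(0,\lfloor i_0\rfloor-n_0),\qquad l_0=(q-1)n+j.
\]
Then $0\le i_0-j\le n_0+1$ and $2^{j-n}\le1/n$. Once the first $l_0$ digits are fixed, the remaining ones change $y(\lambda)$ by at most
\[
C2^{-l_0}\Bigl(\sum_{i\ge1}2^{-i}\,\frac{i+n_0+1}n+2^{j-n}\Bigr)\le C2^{-l_0}\frac{\log n}n.
\]
There are $2^{l_0}$ choices for those digits, and $2^{l_0}\eta\le1/n$. This proves (iii).
\end{proof}

Both constructions below start from a pair of disjoint compact sets $\cK,\cJ\subset D$. The aim is to reflect strongly on $\cJ$ and weakly on $\cK$.

Cover $\cJ$ by finitely many \emph{cells} $\Delta\times J$, where $\Delta$ is a compact interval and $J$ a compact box. Take the cells so small that each lies in an open box $\Delta'\times J'$ whose closure is a compact subset of $D\setminus\cK$, and so that some coordinate $\lambda_q$ has no zero on $J$. Choose $K$ and $\Lambda$ such that $K\times\{|\lambda|\le\Lambda\}$ contains $\cK$ and all the boxes $\Delta'\times J'$, and such that $|\lambda_q|\ge1/\Lambda$ on each $J$. From now on, constants may depend on these choices.

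Every block assigned to a cell will have the direction $q$ of that cell. It will run along a function of the form
\begin{equation}\label{along}
\lambda\mapsto E_*+wy(\lambda),
\end{equation}
where $w$ is small, $\dist(E_*,\Delta)=O(w)$, and $y$ comes from Lemma \ref{kakeya} for $J\subset J'$. Thus $E_0\in K$ and $|s|\le Cw$. If $(E,\lambda)\in\cK$ and $\lambda\in J'$, then $E\notin\Delta'$. Hence, for small $w$,
\begin{equation}\label{far}
(E,\lambda)\in\cK\ \text{ and }\ \delta\le w\quad\Longrightarrow\quad\lambda\notin J'.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{prop}\label{stage}
Let $\cK,\cJ\subset D$ be disjoint compact sets. For all large $j$ there is a continuous $V$ on $[X_j,2X_j]$, vanishing at the endpoints, such that
\begin{enumerate}[(i)]
\item $|V|\le2^{(d+1)j^2}X_j^{-1/2}$;
\item every point of $\cJ$ meets a barrier at scale $j$;
\item $\displaystyle\int_{\cK_\lambda}\min\{1,r^*([X_j,2X_j])\}\,dE\le j^{-3/2}$ for every $\lambda$.
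\end{enumerate}
\end{prop}

\begin{proof}
Put
\[
T=4^j,\quad n=j^2,\quad \eta=2^{-nd},\quad a=TX_j^{-1/2},\quad \rho=T^4a,\quad w=\rho/\eta.
\]
Thus $\ell=X_j^{1/2}$ and $w=2^{dj^2+10j}X_j^{-1/2}$. For each cell take one block of amplitude $a$ and strength $T$ along each function
\[
E_1+t+wy(\lambda),
\]
where $E_1\in\Delta\cap(\min\Delta+w\Z)$, $y\in\cY^{\mathrm{cov}}$, and $t\in ca\Z$ with $|t|\le C_0\rho$. Here $c$ is the constant of Proposition \ref{block}.

The number of blocks is at most $Cw^{-1}\eta^{-1}\rho/a=C/a$. Their total length is at most $C\ell/a=CX_j/T$, so for large $j$ they fit one after another in $[X_j,2X_j]$. Set $V=0$ on the rest of this interval. Then $|V|\le Cw$, which gives (i).

By Lemma \ref{kakeya}(ii), at each point of a cell some block has $\delta\le ca$. Since $Ce^{-c4^j}\le X_j^{-j}$ for large $j$, Proposition \ref{block}(ii) gives (ii).

For (iii) we may assume $|\lambda|\le\Lambda$. Let $Z$ be the set of $E\in\cK_\lambda$ at which some block has $\delta<\rho$. By \eqref{far}, only cells with $\lambda\notin J'$ contribute to $Z$. For each such cell and each $E_1$, Lemma \ref{kakeya}(iii) with $R=C_0+1$ bounds the contribution by $Cw(\log n)/n$. Hence $|Z|\le C(\log n)/n$. On $\cK_\lambda\setminus Z$ we use subadditivity and sum Proposition \ref{block}(i) over the blocks. The integral in (iii) is therefore at most
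\[
C\frac{\log n}n+C\bigl(T\sqrt{a/\rho}+w\bigr)\le C\Bigl(\frac{\log j}{j^2}+4^{-j}+w\Bigr),
\]
which is less than $j^{-3/2}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cK_i,\cJ_i$ from Lemma \ref{sets}. Choose $1\le j_1<j_2<\cdots$ so that Proposition \ref{stage} applies to the $i$th pair for all $j\ge j_i$, and so that $X_{j_{i+1}}\ge\exp(X_{j_i}^2)$. For $j_i\le j<j_{i+1}$ put $i(j)=i$, and define $V$ on $[X_j,2X_j]$ by applying the proposition to the $i$th pair. Set $V=0$ elsewhere. The decay bound follows from part (i) of the proposition.

Fix any $\lambda\ne0$. Since $\sum j^{-3/2}<\infty$, part (iii) shows that for almost every $E\in B$,
\begin{equation}\label{summable}
\sum_{j:\ (E,\lambda)\in\cK_{i(j)}}r^*([X_j,2X_j])<\infty.
\end{equation}
Discard the energies where this fails, together with the null sets in (F4) and Lemma \ref{barrier}. There are three cases.

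If $(E,\lambda)\in A$, the sum \eqref{summable} includes all large $j$. The transfer matrices are then bounded, so $(E,\lambda)\in A(V)$.

If $(E,\lambda)\in P$, it meets a barrier at all large scales. So $(E,\lambda)\in P(V)$ by Lemma \ref{barrier}(ii).

Otherwise $(E,\lambda)$ meets a barrier at infinitely many scales, so it is not in $A(V)$. It also lies in $\cK_i$ for infinitely many $i$. For those $i$, \eqref{summable} bounds $\|\TT(y,X_{j_i})\|$ on $X_{j_i}\le y\le X_{j_{i+1}}$, uniformly in $i$. By Lemma \ref{barrier}(iii), $(E,\lambda)\notin P(V)$. Thus $(E,\lambda)\in S(V)$.

This proves $A(V)\doteq A$ and $P(V)\doteq P$. By (F3), a Lebesgue null set is $\mu_{\lambda,\theta}$-null for almost every $\theta$. The last assertion now follows from Proposition \ref{phases}.
\end{proof}

\noindent\textbf{Remark.} For $V_0=0$ and $d=1$, this potential has the form $\sum_l\gamma_l(x)e^{-i\phi_lx}$, where the $\gamma_l$ have uniformly bounded variation and uniformly bounded $L^2$ norms. Of the three hypotheses in \cite{LO}, it violates only the summability of the coefficients.

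\section{Existence of transitions at the $L^2$ threshold}

Under a general envelope $g\notin L^2$ we cannot afford barriers that are strong compared with their distance from the origin. We keep the strength $T$ fixed during each stage, and use the measure $\nu$ of Lemma \ref{growth} in place of Lemma \ref{barrier}(i).

We may assume that $g\to0$. Indeed, $g(x)(1+\int_0^xg^2)^{-1/2}$ is at most $g$, is nonincreasing, tends to zero, and is not in $L^2$.

\begin{lemma}\label{slots}
Let $C_1,L>0$. There are nonoverlapping intervals, ordered from left to right and tending to infinity, of lengths $L/w_l$, such that $g\ge C_1w_l$ on the $l$th interval, $w_l\to0$, and $\sum w_l=\infty$.
\end{lemma}

\begin{proof}
Put $g_i=g(2^{i+1})/C_1$. In $[2^i,2^{i+1}]$ place $\lfloor2^ig_i/L\rfloor$ intervals of length $L/g_i$. By Cauchy condensation, $\sum2^ig_i^2=\infty$. The terms with $2^ig_i<L$ are at most $L^22^{-i}$, so they can be dropped from this sum. Each remaining $i$ contributes at least $2^ig_i^2/(2L)$ to $\sum w_l$.
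\end{proof}

\begin{prop}\label{sweeps}
Let $\cK,\cJ\subset D$ be disjoint compact sets, and let $\epsilon,X>0$. There are a continuous $V$ on some interval $[X,X']$, with $|V|\le g$ and $V(X)=V(X')=0$, and subintervals $I_1,\dots,I_N$, such that for every $\lambda$:
\begin{enumerate}[(i)]
\item $\displaystyle\int_{\cK_\lambda}\min\{1,r^*([X,X'])\}\,dE\le\epsilon$;
\item $\max_l\|\TT(I_l)\|\ge N/\epsilon$ for all $E\in\cJ_\lambda$ outside a set of measure $\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\cJ\ne\emptyset$. Let $T$ be a large integer. Choose $n$ so that $(\log n)/n\le T^{-8}$, and put $\eta=2^{-nd}$. The constants $c,C,c_2,C_1,C_2$ below do not depend on $T$ or $n$.

\emph{Clusters.} Fix a cell. For $w\le T^{-2}$ put
\[
\rho=w\eta/2,\qquad a=T^{-6}\rho.
\]
A \emph{cluster} of size $w$ and center $E_*$ consists of $1/\eta$ consecutive blocks of amplitude $a$ and strength $T$, one along \eqref{along} for each $y\in\cY^{\mathrm{sep}}$. It is bounded by $C_1w$ and has length $L/w$, where $L=6T^7\eta^{-2}$. Its amplitudes add up to $\frac12T^{-6}w$.

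The \emph{window} of the cluster is $[E_*-C_2w,E_*+C_2w]$. We take $C_2$ so large that its interior contains the sets $\{E:\delta\le\rho\}$ of all blocks of the cluster, whenever $|\lambda|\le\Lambda$. The \emph{core} of a block is the interval $\{E:\delta\le ca\}$, which depends on $\lambda$. For $\lambda\in J$, the cores in a cluster are disjoint by Lemma \ref{kakeya}(i). They therefore fill a fraction $c_2T^{-6}$ of the window.

\emph{Sweeps.} Take the intervals of Lemma \ref{slots} for these $C_1$ and $L$. Starting from any one with $w_l\le T^{-2}$, put a cluster of size $w_l$ in each successive interval. Choose the centers so that the windows are adjacent and begin at $\min\Delta$, and stop as soon as they cover $\Delta$. This happens because $\sum w_l=\infty$. We call the result a \emph{sweep}. It satisfies $|V|\le g$, and its cluster sizes add up to at most $C$. By starting far to the right, we can make all these sizes as small as we wish.

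For each cell we make $T^7$ sweeps. Each lies to the right of $X$ and of all earlier sweeps, and $V=0$ outside the clusters. Let $I_1,\dots,I_N$ be the intervals spanned by the sweeps, so that $N\le CT^7$.

The starting points are chosen as follows. For $\lambda\in J$, let $\Omega_l$ be the part of $\Delta$ not covered by the cores of the first $l$ sweeps of the cell. The number of its components is bounded independently of $\lambda$. So we can make the windows of the next sweep so short that, for every $\lambda\in J$, those contained in $\Omega_l$ cover all of $\Omega_l$ except a set of measure $1/T$. Then
\[
|\Omega_{l+1}|-T^{-1}\le(1-c_2T^{-6})\bigl(|\Omega_l|-T^{-1}\bigr),
\]
and hence
\begin{equation}\label{uncovered}
|\Omega_{T^7}|\le T^{-1}+|\Delta|e^{-c_2T}\le C/T.
\end{equation}

\emph{Estimates.} Fix $|\lambda|\le\Lambda$. Let $\mathcal E(E)$ be the sum of $r^*$ over all blocks with $\delta\ge\rho$, where each block uses its own $\rho$. The amplitudes of all blocks add up to at most $CNT^{-6}\le CT$. Also $T\sqrt{a/\rho}=T^{-2}$ and $|s|\le CT^{-2}$. Proposition \ref{block}(i) gives
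\begin{equation}\label{error}
\int_K\mathcal E\,dE\le C/T.
\end{equation}

By \eqref{far} and Lemma \ref{kakeya}(iii), the set of $E\in\cK_\lambda$ at which some block has $\delta<\rho$ has measure at most $CN(\log n)/n\le C/T$. On the rest of $\cK_\lambda$ we have $r^*([X,X'])\le\mathcal E$. So the integral in (i) is at most $C/T$.

By \eqref{uncovered} and \eqref{error}, every $E\in\cJ_\lambda$ outside a set of measure $C/T$ satisfies $\mathcal E(E)\le1$ and lies in a core that belongs to a cell with $\lambda\in J$. Let $I_l$ be the sweep containing that block. Every other block of this sweep has $\delta\ge\rho$. Within the same cluster this follows from Lemma \ref{kakeya}(i), since $w\eta-ca\ge\rho$. For the other clusters it holds because the windows have disjoint interiors. By \eqref{reverse} and Proposition \ref{block}(ii),
\[
r(I_l)\ge cT-C-\mathcal E(E)\ge cT-C-1.
\]
Thus $\|\TT(I_l)\|$ is exponentially large in $T$, while $N\le CT^7$. Taking $T$ large proves both claims.
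\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Apply Lemma \ref{sets} with $P=\emptyset$. For the $i$th pair, use Proposition \ref{sweeps} with $\epsilon=2^{-i}$ to define $V$ on an interval $[t_i^-,t_i]$, with subintervals $I_{i,1},\dots,I_{i,N_i}$. We take $t_1^-\ge1$ and $t_{i+1}^-\ge\exp(t_i^2)$, and set $V=0$ elsewhere. Then $|V|\le g$. Lemma \ref{barrier}(iii) gives $P(V)=\emptyset$.

Fix $\lambda\ne0$. By part (i) of the proposition, $\sum_ir^*([t_i^-,t_i])<\infty$ for almost every $E\in A_\lambda$. So almost every such $E$ lies in $A(V)_\lambda$, by (F4).

For the converse, consider the sets
\[
Z_i=\{E:\ \max_l\|\TT(I_{i,l})\|\ge2^iN_i\}.
\]
Each $E\in B\setminus A_\lambda$ lies in $(\cJ_i)_\lambda$ for infinitely many $i$. By part (ii) and Borel--Cantelli, almost every such $E$ lies in infinitely many $Z_i$. On the other hand, Lemma \ref{growth} and Markov's inequality give $\nu(Z_i)\le2^{-i}$. So almost every $E\in A(V)_\lambda$ lies in only finitely many $Z_i$. Hence $A(V)_\lambda\setminus A_\lambda$ is a null set, and $A(V)\doteq A$.
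\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
For (i), apply Theorem \ref{main} to $B\times\{0<|\lambda|<1\}$ and $B\times\{|\lambda|>1\}$, in either order. For (ii), apply Theorem \ref{threshold} to $A=B\times(\mathbb Q\setminus\{0\})$ and $g(x)=((x+2)\log(x+2))^{-1/2}$, and use (F3) and Proposition \ref{phases}. For (iii), apply Theorem \ref{main} with $d=2$, $A=D\cap\{\lambda_1\lambda_2=0\}$ and $P=D\setminus A$.
\end{proof}

\end{document}
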